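\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cX}{\mathcal{X}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\sw}{\mathrm{SW}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\brgap}{\mathrm{BRGap}}
\newcommand{\negap}{\mathrm{NEGap}}
\newcommand{\avgap}{\mathrm{AvgGap}}
\newcommand{\reg}{\mathrm{Reg}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\PPAD}{\mathsf{PPAD}}

\title{Sharp Thresholds for Computing Equilibria\\ in Nearly Efficient Smooth Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

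\begin{document}
\maketitle

\begin{abstract}
Anagnostides and Sandholm showed that weak Nash equilibria of a $(\lambda,\mu)$-smooth game are tractable if the efficiency ratio $\rho=\lambda/(1+\mu)$ tends to one sufficiently fast. We determine how fast is enough, and what accuracy can be reached. Let $\kappa=(1+\mu)(1-\rho)\opt$, where $\opt$ is the optimal welfare. We compute a $\kappa$-Nash equilibrium in polynomial time. Earlier bounds scale with $\sqrt{\kappa}$ and with a Lipschitz constant that can grow with the number of players $n$. Our bound is optimal: for every $c>0$, computing a $(1-c)\kappa$-Nash equilibrium is $\PPAD$-hard with three players. In large games with boundedly many actions and bounded $\mu$, polynomially many payoff queries yield an $o(1)$-Nash equilibrium if and only if $1-\rho=o(1/n)$, and an $(o(1),o(1))$-weak Nash equilibrium if and only if $1-\rho=o(\log n/n)$. In both positive cases the algorithms run in polynomial time.
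\end{abstract}

\section{Introduction}

Nash equilibria can be hard to compute~\cite{CDT09}, and they can have poor social welfare. The standard way to bound the welfare loss is Roughgarden's \emph{smoothness} framework~\cite{Rou15}: in a $(\lambda,\mu)$-smooth game, every equilibrium attains a fraction $\rho=\lambda/(1+\mu)$ of the optimal welfare $\opt$. Anagnostides and Sandholm~\cite{AS23} discovered that the same certificate bears on computation. If $\rho\to1$ fast enough as the number of players $n$ grows, optimistic gradient descent reaches a \emph{weak} Nash equilibrium, in which all but a small fraction of the players are close to best responding.

Their main theorem is conveniently stated in terms of
\begin{equation}\label{eq:kappa}
\kappa:=(1+\mu)(1-\rho)\opt .
\end{equation}
If the game operator is $L$-Lipschitz with $L\ge1$, it gives a profile whose squared best response gaps sum to $O(L\kappa)$~\cite[Theorems 3.1 and A.2]{AS23}. The largest gap is therefore $O(\sqrt{L\kappa})$ and the average gap is $O(\sqrt{L\kappa/n})$. In normal-form games, $L$ can be of order $n$. Later work improved the running time exponentially~\cite{AFSZ25,SFJ26}, but the error it yields in this setting is still proportional to $\sqrt\kappa$.

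We ask what the best accuracy attainable in polynomial time is, and exactly how fast $\rho$ must approach one.

\subsection{Our results}

Our first result removes both the square root and the Lipschitz constant, and it applies to every player.

\begin{theorem}[Informal; see Theorems~\ref{thm:main} and~\ref{thm:ppad}]\label{thm:inf1}
In a $(\lambda,\mu)$-smooth game, a $\kappa$-Nash equilibrium can be computed in polynomial time. For every $c\in(0,1)$ and $n\ge3$, computing a $(1-c)\kappa$-Nash equilibrium is $\PPAD$-hard.
\end{theorem}

For $\rho=1$, this gives an \emph{exact} equilibrium of a normal-form game. Previously, an $\alpha$-equilibrium was known to be computable in time polynomial in $\log(1/\alpha)$~\cite{AFSZ25}. The upper bound has a short proof. Earlier methods move all players by a small step, and they pay for the resulting change in the utility vectors. We let a single player move all the way to a best response, which leaves that player's own utility vector unchanged. The same idea gives decentralized no-regret dynamics (Theorem~\ref{thm:dyn}). These differ from optimistic gradient descent, about which we make no new claim.

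Our second result identifies the rate that~\cite[Theorem 1.1]{AS23} calls sufficiently fast.

\begin{theorem}[Informal; see Corollary~\ref{cor:rates}]\label{thm:inf2}
For $n$-player normal-form games with boundedly many actions and bounded $\mu$, the conditions on $1-\rho$ in the last column below are sufficient for polynomial time and necessary for polynomially many payoff queries.
\begin{center}
\normalfont
\begin{tabular}{lcc}
\toprule
Goal & Sufficient by~\cite{AS23} & Necessary and sufficient\\
\midrule
$o(1)$-Nash equilibrium & $o(1/n^2)$ & $o(1/n)$\\
$(o(1),o(1))$-weak Nash equilibrium & $o(1/n)$ & $o(\log n/n)$\\
\bottomrule
\end{tabular}
\end{center}
\end{theorem}

The second row comes from a full trade-off. Up to polynomial factors, reaching a small average gap $\alpha$ takes $2^{\Theta(\min\{n,\kappa/\alpha\})}$ queries (Theorems~\ref{thm:weak} and~\ref{thm:lower}). In particular, the rate $1-\rho=O(1/\sqrt n)$ known for large markets~\cite{CT16,FILRS16} does not by itself imply tractability.

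When $L<n\kappa$, the bound of~\cite{AS23} on the \emph{average} gap is smaller than $\kappa$. We show that the better of the two bounds is optimal up to a logarithmic factor throughout the range of parameters. For graphical games of bounded degree we also improve the average gap, from $O(\sqrt{1-\rho})$ to $O(1-\rho)$.

\paragraph{Roadmap}
Section~\ref{sec:bg} fixes notation. Sections~\ref{sec:nash} and~\ref{sec:rate} give the precise forms of Theorems~\ref{thm:inf1} and~\ref{thm:inf2}, with proof sketches. Section~\ref{sec:related} covers related work and Section~\ref{sec:concl} lists open questions. Complete proofs are in Appendix~\ref{app}.

\section{Background}\label{sec:bg}

\paragraph{Multilinear games}
Player $i\in[n]$ picks $x_i$ from a convex compact set $\cX_i$ and receives $u_i(x)=\langle x_i,\bu_i(x_{-i})\rangle\in[-1,1]$. We put $\cX=\prod_i\cX_i$, and we call $F(x)=(\bu_1(x_{-1}),\dots,\bu_n(x_{-n}))$ the game operator. In a \emph{normal-form} game, $\cX_i$ is the simplex over at most $m$ actions and $u_i$ is the expected payoff. We identify actions with vertices of the simplex.

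\paragraph{Nash equilibrium}
The best response gap is $\brgap_i(x)=\max_{b\in\cX_i}u_i(b,x_{-i})-u_i(x)$. Its maximum and its average over the players are $\negap(x)$ and $\avgap(x)$. A profile is an \emph{$\alpha$-Nash equilibrium} if $\negap(x)\le\alpha$. It is an \emph{$(\alpha,\delta)$-weak Nash equilibrium}~\cite{BPR16} if at most $\delta n$ gaps exceed $\alpha$. By Markov's inequality, the latter holds whenever $\avgap(x)\le\alpha\delta$. A distribution over profiles is an \emph{$\alpha$-coarse correlated equilibrium (CCE)} if no player gains more than $\alpha$ in expectation by switching to a fixed strategy.

\paragraph{Smooth games}
Let $\sw=\sum_iu_i$ and $\opt=\max_x\sw(x)>0$. For $\lambda>0$ and $\mu>-1$, the game is \emph{$(\lambda,\mu)$-smooth} if some welfare maximizer $x^\star$ satisfies $\sum_iu_i(x_i^\star,y_{-i})\ge\lambda\opt-\mu\sw(y)$ for all $y\in\cX$. We work with the negative of the Nikaido--Isoda function~\cite{NI55},
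\[
V(x,y):=\sum_{i=1}^n\bigl(u_i(y)-u_i(x_i,y_{-i})\bigr)=\langle F(y),y-x\rangle .
\]
It is affine in $x$, and $|V|\le2n$. In normal form, $V(x,y)=\E_{a\sim y}V(x,a)$.

\begin{definition}
A game is \emph{$\kappa$-Minty} if some $x^\star\in\cX$ satisfies $V(x^\star,y)\le\kappa$ for all $y\in\cX$.
\end{definition}

Taking $y=x^\star$ shows that $\kappa\ge0$, and $\kappa=0$ is the classical Minty condition. As in~\cite{AS23}, smoothness implies
\begin{equation}\label{eq:smooth}
V(x^\star,y)\le(1+\mu)\sw(y)-\lambda\opt\le(1+\mu)(1-\rho)\opt .
\end{equation}
So a smooth game is $\kappa$-Minty for the value~\eqref{eq:kappa}. Conversely, a $\kappa$-Minty game with $\sw\equiv n/2$ and $\kappa<n/2$ is $(1-2\kappa/n,0)$-smooth, and~\eqref{eq:kappa} returns the same $\kappa$. All of our hard instances have constant welfare $n/2$. None of our algorithms is given $x^\star$.

\paragraph{Access to the game}
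A succinct normal-form game has the \emph{polynomial expectation property}~\cite{PR08} if $F$ can be evaluated exactly in polynomial time at rational profiles. A \emph{payoff query} returns all payoffs at one pure profile. Query algorithms may be randomized, must succeed with probability $2/3$, and perform arithmetic at unit cost.

\section{Nash equilibria via best response cuts}\label{sec:nash}

This section rests on one identity.

\begin{lemma}\label{lem:cut}
Let $x\in\cX$, let $b_i\in\cX_i$, and put $y=(b_i,x_{-i})$. Then $V(x,y)=u_i(b_i,x_{-i})-u_i(x)$. In particular, $V(x,y)=\brgap_i(x)$ if $b_i$ is a best response to $x_{-i}$.
\end{lemma}

Indeed, the terms of $V(x,y)$ with $j\ne i$ vanish because $y_j=x_j$. It follows that $x^\star$ is a $\kappa$-Nash equilibrium. It also follows that any $x$ with a gap above $\kappa$ can be separated from $x^\star$ by the affine function $V(\cdot,y)$.

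\begin{theorem}\label{thm:main}
Consider a $\kappa$-Minty game, and let $\tau\in(0,1)$.
\begin{enumerate}[label=(\alph*)]
\item Suppose the game is in normal form, with rational payoffs and the polynomial expectation property. Given a rational $\kappa$, a $\kappa$-Nash equilibrium can be computed in deterministic polynomial time.
\item Suppose that $\cX$ has dimension $d$ and, within its affine hull, contains a ball of radius $r$ and lies in a given ball of radius $R$. Without knowledge of $\kappa$, a $(\kappa+\tau)$-Nash equilibrium is found in $O(d^2\log\frac{2nR}{r\tau})$ ellipsoid steps. Each step uses a separation call for $\cX$, two evaluations of $F$, and $n$ best responses.
\item In normal form, given $\kappa$, a $(\kappa+\tau)$-Nash equilibrium can be found with $\poly(n,m,1/\tau)$ payoff queries and time.
\end{enumerate}
\end{theorem}

No continuity of $F$ is used. Part (b) extends to concave games with best response and supergradient oracles, since its proof needs only that $V(\cdot,y)$ is convex and bounded.

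\paragraph{Proof sketch of Theorem~\ref{thm:main}}
We search for $x^\star$ by cutting planes. At the current point, the player with the largest gap best responds, and Lemma~\ref{lem:cut} gives a cut unless that gap is already small enough. The search either reaches $x^\star$ or stops earlier at an equally good point.

\paragraph{Decentralized dynamics}
Give each player $j$ an arbitrary no-regret algorithm for linear utilities on $\cX_j$, and write $\reg_j^{(T)}$ for its regret after $T$ updates. Epoch $t$ has three steps.
\begin{enumerate}[noitemsep]
\item The algorithms output $x^t$. This profile is played, and each player $i$ computes a best response $b_i^t$ from its observed utility vector.
\item For $i=1,\dots,n$ in turn, the profile $y^{t,i}=(b_i^t,x_{-i}^t)$ is played.
\item Each player $j$ feeds its algorithm the vector $\sum_iq_i^t\,\bu_j(y_{-j}^{t,i})$, where $q^t$ is a distribution on $[n]$.
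\end{enumerate}
Uniform weights $q^t$ require no communication. Alternatively, the players can announce their gaps and put all the weight on the largest one.

\begin{theorem}\label{thm:dyn}
Let $\pi$ be the distribution that gives weight $q_i^t/T$ to $y^{t,i}$. Then $\pi$ is a $\max_j\reg_j^{(T)}/T$-CCE. If the game is $(\lambda,\mu)$-smooth, then
\[
\frac1T\sum_{t=1}^T\sum_{i=1}^nq_i^t\,\brgap_i(x^t)\le(1+\mu)\,\E_\pi\sw-\lambda\opt+\frac1T\sum_{j=1}^n\reg_j^{(T)}\le\kappa+\frac1T\sum_{j=1}^n\reg_j^{(T)}.
\]
\end{theorem}

With multiplicative weights, $O(n^2\log m/\tau^2)$ epochs therefore produce an iterate with $\avgap\le\kappa+\tau$ under uniform weights, and one with $\negap\le\kappa+\tau$ under the second choice. Repeating step 2 many times makes step 1 a vanishing fraction of the play, so the realized play under uniform weights also has vanishing regret.

The theorem is informative for small $\rho$ too. Under the second choice of weights, either some $x^t$ is an $\alpha$-Nash equilibrium, or the approximate CCE $\pi$ has welfare at least $\rho\,\opt+(\alpha-o(1))/(1+\mu)$. The corresponding gain in~\cite[Theorem 4.1]{AS23} is $\alpha^2/(16(1+\mu)L\operatorname{diam}(\cX)^2)$.

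\paragraph{Graphical games}
Players who do not affect each other can best respond together.

\begin{corollary}\label{cor:graph}
Suppose the players of a $\kappa$-Minty game are partitioned into $\chi$ given classes, and no player's utility depends on another member of its class. Then, in the setting and number of steps of Theorem~\ref{thm:main}(b), one finds $x$ with $\avgap(x)\le\chi(\kappa+\tau)/n$.
\end{corollary}

For bounded degree and bounded $\mu$, greedy coloring gives $\chi=O(1)$, and the average gap is $O(1-\rho)+O(\tau/n)$.

\subsection{The bound is optimal}

The factor one in front of $\kappa$ cannot be lowered, even for the average gap.

\begin{theorem}\label{thm:ppad}
Fix $n\ge3$ and $c\in(0,1)$. Given an explicit $n$-player normal-form game with $\sw\equiv n/2$ that is $(1-2\kappa/n,0)$-smooth, together with $\kappa>0$ and $x^\star$, it is $\PPAD$-hard to find $x$ with $\avgap(x)\le(1-c)\kappa$.
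\end{theorem}

In the hard instances, $\kappa$ is inverse polynomial in the number of actions.

\paragraph{Proof sketch of Theorem~\ref{thm:ppad}}
Each player can stay out or enter. A lone entrant earns $\kappa$, so a profile that beats $\kappa$ must put noticeable probability on entering. Entrants then play a much larger game made of transfers that cancel in total, and so cost nothing in smoothness. These transfers force them to agree on a solution of a hard symmetric bimatrix game.

\section{The exact rate in large games}\label{sec:rate}

We now fix the number of actions $m\ge2$, and let constants depend on it. With more computation, the average gap can be pushed well below $\kappa$.

\begin{theorem}\label{thm:weak}
Given $\kappa$ and $\alpha\in(0,1)$, a profile with $\avgap\le\alpha$ in a $\kappa$-Minty game can be found with $2^{O(\min\{n,\kappa/\alpha\})}\poly(n/\alpha)$ payoff queries, in time $2^{O(\kappa/\alpha^3)}\poly(n/\alpha)$.
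\end{theorem}

\paragraph{Proof sketch of Theorem~\ref{thm:weak}}
At the current point $x$, consider the game in which each player is released from $x_i$ only with probability about $\kappa/(\alpha n)$. An equilibrium of this game either has a small average gap in the original game or gives a cut. We do not compute that equilibrium. Sampling shows that it can be imitated by $O(\kappa/\alpha^3)$ randomly chosen players, whose actions we enumerate.

\medskip
The query bound is tight, and asking every player to be satisfied is harder still.

\begin{theorem}\label{thm:lower}
There is a constant $c_0>0$ such that the following holds for all $\alpha\in(0,c_0]$, $\kappa>0$ and $L\in(0,\infty]$, whenever the minimum in question is at least $1/c_0$. Consider $\kappa$-Minty games with $n$ players, two actions each, payoffs in $[0,1]$, $\sw\equiv n/2$, and known $x^\star$.
\begin{enumerate}[label=(\alph*)]
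\item Even if $F$ is $L$-Lipschitz, finding an $(\alpha,c_0)$-weak Nash equilibrium takes
\[
2^{\Omega(\min\{n,\ \kappa/\alpha,\ L/\alpha,\ L\kappa/(n\alpha^2)\})}\quad\text{payoff queries.}
\]
\item Finding an $\alpha$-Nash equilibrium takes $n^{\Omega(\min\{n^{1/4},\ \kappa/\alpha\})}$ payoff queries.
\end{enumerate}
\end{theorem}

With $L=\infty$, part (a) matches the query bound of Theorem~\ref{thm:weak}. For $L\ge1$, it shows that polynomially many queries cannot improve the average gap $\min\{1,\kappa,\sqrt{L\kappa/n}\}$ by a factor $\omega(\log n)$. So Theorem~\ref{thm:main} and the bound of~\cite{AS23} together leave at most a logarithmic factor.

\paragraph{Proof sketch of Theorem~\ref{thm:lower}}
Populations of players encode a point of $[0,1]^d$ through the labels of their active members. Active players are rewarded for pulling this point toward its image under a hard Brouwer function. The total reward in a population is bounded independently of its size, yet many of its members want to switch unless the point is nearly fixed. For (b), we use labels of $\Theta(\log n)$ bits, so that far fewer populations are needed.

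\begin{corollary}\label{cor:rates}
Fix $m\ge2$, $\bar\mu\ge0$ and a sequence $\epsilon_n\in(0,1)$. Consider all $n$-player games with at most $m$ actions that are $(\lambda,\mu)$-smooth with $\mu\le\bar\mu$ and $\rho\ge1-\epsilon_n$.
\begin{enumerate}[label=(\alph*),noitemsep]
\item An $o(1)$-Nash equilibrium can be found with $\poly(n)$ queries if and only if $\epsilon_n=o(1/n)$.
\item An $(o(1),o(1))$-weak Nash equilibrium can be found with $\poly(n)$ queries if and only if $\epsilon_n=o(\log n/n)$.
\end{enumerate}
In both positive cases the running time is polynomial as well.
\end{corollary}

\section{Further related work}\label{sec:related}

\paragraph{The Minty condition}
The link between smoothness and the Minty condition is due to~\cite{AS23}, which builds on the regret analysis of~\cite{APFS22}. The closest later work is by Anagnostides, Farina, Sandholm and Zhang~\cite{AFSZ25}. They run the ellipsoid method on the Minty solutions while testing for an equilibrium, and they obtain each cut from an extragradient step~\cite{Kor76}. We use that outer scheme. Their algorithm returns either an $\alpha$-solution or a certificate that the Minty condition is violated by $\Omega(\alpha^2)$, with a constant that depends on $L$. Their separate treatment of strict CCEs in two-player games also draws cuts from best responses. Soleymani, Farina and Jaillet~\cite{SFJ26} treat set-valued operators through a resolvent oracle, again with a quadratic certificate. Both papers cover general variational inequalities, while our linear bound uses the structure of a game. Theorem~\ref{thm:main}(a) is in the spirit of the ellipsoid algorithms for correlated equilibria~\cite{PR08,JL15}.

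\paragraph{Large games}
Babichenko~\cite{Bab16} derived query lower bounds for games from Brouwer functions. Rubinstein~\cite{Rub16} proved a $2^{\Omega(n)}$ bound for weak equilibria of unrestricted games, and we use his hard functions as a black box. Our reductions make the players' gains cancel in the manner of Walras' law, an idea that goes back to Uzawa~\cite{Uza62}. The sampling step of Theorem~\ref{thm:weak} adapts the argument of Babichenko, Barman and Peretz~\cite{BBP17}.

\section{Conclusions and future work}\label{sec:concl}

The quantity $\kappa$ is exactly the accuracy that smoothness buys in polynomial time, and the critical rates for $1-\rho$ in large games are $1/n$ and $\log n/n$. We leave three questions open. Theorem~\ref{thm:ppad} needs three players, and we do not know whether the factor one can be lowered for two. The running time in Theorem~\ref{thm:weak} has the optimal exponent only for constant $\alpha$. Finally, our dynamics need some communication to control the largest gap, and it would be interesting to remove it.

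\appendix
\section{Omitted proofs}\label{app}

\subsection{Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:graph}}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
We use the following result~\cite[Theorem 6.4.1]{GLS93}. Given a strong separation oracle for a nonempty polyhedron, and a bound on the encoding length of each inequality in some description of it, a point of the polyhedron can be found in oracle-polynomial time.

Let $P=\{x\in\cX: V(x,a)\le\kappa\text{ for all pure }a\}$. It is nonempty, and each defining inequality has polynomial encoding length. Every $z\in P$ satisfies $V(z,y)\le\kappa$ for all mixed $y$. By Lemma~\ref{lem:cut}, every point of $P$ is thus a $\kappa$-Nash equilibrium.

Run the algorithm on $P$, and answer a query $x$ as follows. If $x\notin\cX$, return a violated constraint of $\cX$. If $x\in\cX$ and $\negap(x)\le\kappa$, stop and output $x$. Otherwise, let a player with the largest gap best respond, and call the new profile $y$. Then $V(x,y)>\kappa\ge V(z,y)$ for all $z\in P$, so $-F(y)$ is a valid separating vector. All answers are valid and take polynomial time. Hence, in polynomial time, either we stop or the algorithm returns a point of $P$.
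\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Put $\theta=\tau/(2n)$ and $Q=x^\star+\theta(\cX-x^\star)\subseteq\cX$. This set contains a ball of radius $\theta r$. For $z\in Q$ and $y\in\cX$ we have $V(z,y)\le(1-\theta)\kappa+2n\theta\le\kappa+\tau$.

Run the central-cut ellipsoid method from the given ball. If the center $x$ is outside $\cX$, cut with the separation oracle. Otherwise, form $y$ as in part (a) and keep $\{z:V(z,y)\le V(x,y)\}$, stopping if $V(\cdot,y)$ is constant. At the end, output the feasible center with the smallest $\negap$.

If $\negap(x)>\kappa+\tau$, then Lemma~\ref{lem:cut} shows that $V(\cdot,y)$ is not constant and that the cut keeps $Q$. Each cut multiplies the volume by at most $e^{-1/(2d+2)}$. So $Q$ cannot survive more than $2d(d+1)\ln(R/(\theta r))$ cuts, and some feasible center has $\negap\le\kappa+\tau$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:graph}]
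Let $y$ be obtained from $x$ by letting all members of a class $I$ best respond. For $i\in I$ we have $\bu_i(y_{-i})=\bu_i(x_{-i})$, so $V(x,y)=\sum_{i\in I}\brgap_i(x)$. Repeat the preceding proof with the class of largest total gap. It yields a point at which every class has total gap at most $\kappa+\tau$.
\end{proof}

For the query model we use a perceptron argument. Call a pure profile $a$ a \emph{witness} against $x$ if $V(x,a)\ge\kappa+\tau$. Querying $a$ and its unilateral deviations reveals $F(a)$, and so decides whether $a$ is a witness. An \emph{update} with a witness $a$ replaces $x$ by the Euclidean projection of $x+\frac{\tau}{nm}F(a)$ onto $\cX$.

\begin{lemma}\label{lem:witness}
In a $\kappa$-Minty normal-form game, any sequence of updates has length at most $T:=2n^2m/\tau^2$. Moreover, if $V(x,y)\ge\kappa+2\tau$, then $a\sim y$ is a witness against $x$ with probability at least $\tau/(2n)$.
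\end{lemma}

\begin{proof}
A witness satisfies $\langle F(a),x^\star-x\rangle=V(x,a)-V(x^\star,a)\ge\tau$, and $\|F(a)\|_2^2\le nm$. An update therefore lowers $\|x-x^\star\|_2^2$ by at least $\tau^2/(nm)$. Initially this quantity is at most $2n$. The second claim follows from $\kappa+2\tau\le\E V(x,a)\le\kappa+\tau+2n\Pr[a\text{ is a witness}]$.
\end{proof}

Our query algorithms run for at most $J:=\lceil20n(T+1)/\tau\rceil$ rounds. In each round they estimate some utilities, with failure probability at most $1/(10J)$. We will show that each round, with conditional probability at least $\tau/(2n)$, ends in an output, an update, or a failed estimate. By Lemma~\ref{lem:witness}, the expected number of rounds until an output or a failed estimate is then at most $2n(T+1)/\tau$. Markov's inequality and a union bound show that, with probability at least $0.8$, the algorithm produces an output and all its estimates are accurate.

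\begin{proof}[Proof of Theorem~\ref{thm:main}(c)]
In each round, estimate every entry of $F(x)$ to within $\tau/2$ by sampling. The gain of every unilateral deviation is then known to within $\tau$. If all estimated gains are at most $\kappa+3\tau$, output $x$, which is a $(\kappa+4\tau)$-Nash equilibrium. Otherwise, some known action $b_i$ has true gain at least $\kappa+2\tau$. Sample $a\sim(b_i,x_{-i})$ and update if it is a witness. By Lemmas~\ref{lem:cut} and~\ref{lem:witness}, this happens with probability at least $\tau/(2n)$. Finally, replace $\tau$ by $\tau/4$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:dyn}}

The definition of regret gives, for every player $j$ and every $z_j\in\cX_j$,
\begin{equation}\label{eq:regret}
\sum_{t,i}q_i^t\Bigl(u_j(z_j,y_{-j}^{t,i})-u_j(x_j^t,y_{-j}^{t,i})\Bigr)\le\reg_j^{(T)}.
\end{equation}
We have $u_j(y^{t,i})\ge u_j(x_j^t,y_{-j}^{t,i})$, with equality if $j\ne i$ and by the choice of $b_i^t$ if $j=i$. This proves the CCE claim. Next, take $z_j=x_j^\star$ and sum~\eqref{eq:regret} over $j$ to obtain
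\[
\sum_{t,i}q_i^t\bigl(V(x^t,y^{t,i})-V(x^\star,y^{t,i})\bigr)\le\sum_j\reg_j^{(T)}.
\]
Lemma~\ref{lem:cut} gives $V(x^t,y^{t,i})=\brgap_i(x^t)$, and~\eqref{eq:smooth} bounds $V(x^\star,y^{t,i})$. \qed

\subsection{Proof of Theorem~\ref{thm:ppad}}

For $A\in[0,1]^{k\times k}$ and a distribution $p$ on $[k]$, put $\operatorname{gap}_A(p)=\max_a(Ap)_a-p^\top Ap$. For some $\xi=1/\poly(k)$, finding $p$ with $\operatorname{gap}_A(p)\le\xi$ is $\PPAD$-hard. This is the hardness of inverse-polynomial approximate equilibria in bimatrix games~\cite{CDT09}, after the usual symmetrization.\footnote{Scale the bimatrix game $(R,C)$ to $[1/2,1]$ and let $A=\left(\begin{smallmatrix}0&R\\C^\top&0\end{smallmatrix}\right)$. If $p=(p_1,p_2)$ has gap at most $\xi\le1/8$, then $2\|p_1\|_1\|p_2\|_1\ge p^\top Ap\ge1/4-\xi\ge1/8$. Normalizing $p_1$ and $p_2$ then gives a $16\xi$-Nash equilibrium.} Set
\[
\beta=\frac1{8nk},\qquad\nu=\frac{c\,\xi}{8kn^3}.
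\]

\paragraph{The game}
Index the players by $\mathbb Z_n$. Player $i$ either stays out, in which case $w_i=t_i=0$, or enters and chooses $w_i\in\{e_1,\dots,e_k\}$ and $t_i\in\{\pm e_1,\dots,\pm e_k\}$. Put $s_i=\|w_i\|_1$, and define the gain
\begin{align*}
g_i={}&\nu s_i\Bigl(1-\frac12\sum_{j\ne i}s_j\Bigr)+\langle t_i,w_{i+1}-w_{i+2}\rangle-\langle t_{i-1}-t_{i-2},w_i\rangle\\
&+\beta\bigl(s_{i-1}w_i^\top Aw_{i+1}-s_iw_{i+1}^\top Aw_{i+2}\bigr).
\end{align*}
A player who stays out has gain zero. When we sum over $i$, the two inner products cancel and the last term telescopes. Thus
\begin{equation}\label{eq:total}
\sum_ig_i=\nu\Bigl(\sum_is_i-\sum_{i<j}s_is_j\Bigr).
\end{equation}
With $\ell$ entrants this equals $\nu\ell(3-\ell)/2\le\nu$.

Each monomial in~\eqref{eq:total} involves at most two players. Charge it to a player that it does not involve, which is possible since $n\ge3$. Let $\psi_i$ be the total charged to player $i$, and set $u_i=\frac12+\frac1{12}(g_i-\psi_i)$. Since $|g_i|\le5$ and $|\psi_i|\le1$, the payoffs lie in $[0,1]$, and $\sw\equiv n/2$. Let $x^\star$ be the profile in which everyone stays out. As $\psi_i$ does not depend on the action of $i$, we have $V(x^\star,a)=\frac1{12}\sum_ig_i\le\kappa:=\nu/12$. The game is therefore $(1-2\kappa/n,0)$-smooth. From now on we measure gaps in terms of the $g_i$, so the target is an average gap of $(1-c)\nu$.

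\paragraph{Decoding}
Fix a mixed profile, and let $w_i,t_i,s_i$ now denote expectations. Since $n\ge3$, every monomial of $g_i$ involves distinct players, so the formulas above remain valid. Put
\[
w=w_1,\quad\sigma=s_1,\quad s=\sum_is_i,\quad D=\sum_i\|w_i-w_{i+1}\|_\infty .
\]
Then $\|w_i-w\|_1\le kD$ for all $i$, and so $s\le n(\sigma+kD)$. Let $a$ maximize $(Aw)_a$, and put $\Gamma=\sigma(Aw)_a-w^\top Aw\ge0$.

Consider the deviation of player $i$ to $e_a$, together with the $t_i$ that maximizes $\langle t_i,w_{i+1}-w_{i+2}\rangle$. The terms $(t_{i-1}-t_{i-2})_a$ sum to zero over $i$. So the gains at these $n$ deviations add up to
\[
\nu\Bigl(n-\frac{n-1}2s\Bigr)+D+\beta\sum_i\bigl(s_{i-1}(Aw_{i+1})_a-w_{i+1}^\top Aw_{i+2}\bigr).
\]
Each summand in the last sum is at least $\Gamma-4kD$. By~\eqref{eq:total}, the current gains add up to at most $\nu s$. Therefore
\[
\sum_i\brgap_i\ge\nu n-\nu ns+\frac D2+\frac\Gamma{8k}\ge\nu n-\nu n^2\sigma+\frac\Gamma{8k},
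\]
where the last step uses $\nu n^2k\le1/2$.

If the average gap is at most $(1-c)\nu$, it follows that $c\nu n+\Gamma/(8k)\le\nu n^2\sigma$. Hence $\sigma\ge c/n$, and
\[
\operatorname{gap}_A(w/\sigma)=\frac{\Gamma}{\sigma^2}\le\frac{8k\nu n^2}{\sigma}\le\frac{8k\nu n^3}{c}=\xi .
\]
So $w/\sigma$ solves the given instance. \qed

\subsection{Proof of Theorem~\ref{thm:weak}}

If $\kappa\le\alpha/2$, apply Theorem~\ref{thm:main}(c). Otherwise, set
\[
\tau=\frac\alpha4,\qquad\zeta=\min\Bigl\{1,\frac{24\kappa}{\alpha n}\Bigr\},\qquad\ell=\Bigl\lceil\frac{288\ln m}{\alpha^2}\Bigr\rceil,
\]
and use the scheme of rounds described after Lemma~\ref{lem:witness}.

\paragraph{One round}
Let $x$ be the current point. Draw independent sets $S_h\subseteq[n]$ for $h\in\mathbb Z_\ell$, each containing every player independently with probability $\zeta$. An \emph{assignment} $b$ specifies an action $b_{h,j}$ for every $h$ and every $j\in S_h$. Put $z_{h,j}=b_{h,j}$ if $j\in S_h$, and $z_{h,j}=x_j$ otherwise. The candidate profile $y^b$ is given by $y_j^b=\frac1\ell\sum_hz_{h,j}$.

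We estimate all candidates from shared samples. Draw $N$ independent pairs $(\sigma,a)$, with $\sigma$ uniform in $\mathbb Z_\ell^n$ and $a\sim x$. For each pair and each $b$, define the pure profile $a^b$ by $a_j^b=b_{\sigma_j,j}$ if $j\in S_{\sigma_j}$, and $a_j^b=a_j$ otherwise. For fixed sets and fixed $b$, this is a sample from $y^b$. Query every distinct profile $a^b$ and its unilateral deviations.

There are at most $m^{\ell n}$ assignments. By Hoeffding's inequality, $N=\poly(n/\alpha)$ pairs estimate every entry of every $F(y^b)$ to within $\alpha/6$, with failure probability at most $1/(10J)$. Every $\avgap(y^b)$ is then known to within $\alpha/3$. If some estimate is at most $2\alpha/3$, output that candidate; its average gap is at most $\alpha$. Otherwise, update $x$ if some $a^b$ is a witness.

\paragraph{Cost}
For a given pair, $a^b$ takes at most $m^{|S|}$ values as $b$ varies, where $S=\{j:j\in S_{\sigma_j}\}$. This set contains each player independently with probability $\zeta$. So
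\[
\E\, m^{|S|}=(1+\zeta(m-1))^n\le e^{m\zeta n}=2^{O(\min\{n,\kappa/\alpha\})}.
\]
Likewise, the expected number of assignments is at most $e^{m\zeta n\ell}=2^{O(\kappa/\alpha^3)}$. This gives both bounds in expectation. Aborting when either cost exceeds $20$ times its bound leaves a success probability of at least $0.7$.

\paragraph{Progress}
Restrict each player $i$ to the set $x_i+\zeta(\cX_i-x_i)$. By Nash's theorem, the restricted game has an equilibrium $\bar y=x+\zeta(\bar b-x)$. Each $\bar b_i$ is then a best response to $\bar y_{-i}$ in the original game. With $\gamma_i=\langle\bar b_i-x_i,\bu_i(\bar y_{-i})\rangle\ge0$, we have
\begin{equation}\label{eq:local}
V(x,\bar y)=\zeta\sum_i\gamma_i,\qquad\brgap_i(\bar y)=(1-\zeta)\gamma_i .
\end{equation}
For the analysis only, draw a random assignment with independent entries $b_{h,j}\sim\bar b_j$. Over the choice of the sets and of $b$, the vectors $z_{h,j}$ are independent and $\E z_{h,j}=\bar y_j$.

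Suppose first that $V(x,\bar y)\ge\kappa+2\tau$. For the first pair $(\sigma,a)$, the profile $a^b$ has law $\bar y$, and it is among the queried profiles. By Lemma~\ref{lem:witness}, it is a witness with probability at least $\tau/(2n)$.

Suppose instead that $V(x,\bar y)<\kappa+2\tau\le2\kappa$. Then~\eqref{eq:local} gives $\avgap(\bar y)\le2(1-\zeta)\kappa/(\zeta n)\le\alpha/12$. Write $z^\sigma=(z_{\sigma_j,j})_{j\in[n]}$. By multilinearity,
\[
\bu_i(y_{-i}^b)=\E_\sigma\,\frac1\ell\sum_{h\in\mathbb Z_\ell}\bu_i\bigl(z_{-i}^{\sigma+h\mathbf 1}\bigr).
\]
For fixed $\sigma$, the $\ell$ summands are independent, have mean $\bu_i(\bar y_{-i})$, and have entries in $[-1,1]$. Jensen's inequality and the maximal inequality for sub-Gaussian variables give
\[
\E\max_{a_i}u_i(a_i,y_{-i}^b)\le\max_{a_i}u_i(a_i,\bar y_{-i})+\sqrt{2\ln m/\ell}.
\]
Also $\E u_i(y^b)=u_i(\bar y)$, since the $y_j^b$ are independent across players. Hence $\E\avgap(y^b)\le\alpha/6$. With probability at least $1/2$, some candidate therefore has average gap at most $\alpha/3$, and the round produces an output unless an estimate fails.

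In both cases the round makes progress with probability at least $\tau/(2n)$, as required. \qed

\subsection{Proof of Theorem~\ref{thm:lower}}

In this subsection, Euclidean norms and inner products are normalized by the dimension, so that $\|z\|^2=\frac1d\sum_jz_j^2$ on $\R^d$. We use the following lower bound.

\begin{theorem}[Rubinstein~\cite{Rub16}; see also~\cite{GKP19}]\label{thm:brouwer}
There are constants $K\ge1$ and $\epsilon_0\in(0,1)$ such that, for all large $d$, a randomized algorithm needs $2^{\Omega(d)}$ evaluations of a $K$-Lipschitz map $f:[0,1]^d\to[0,1]^d$ to find $z$ with $\|f(z)-z\|\le\epsilon_0$ with probability $2/3$.
\end{theorem}

Fix such an $f$, and put
\[
h(z)=f(z)-z,\qquad\eta=\frac{\epsilon_0^2}{18},\qquad C=2(K+2)+\frac{(K+2)^2}{2\eta}.
\]

\paragraph{Population games}
Let $d=kr$, and split vectors of $\R^d$ into $k$ blocks of length $r$. For integers $M,B\ge1$, the game $\cP(r,M,B)$ has a \emph{group} of $M$ players for each block $p\in[k]$ and each \emph{label} $v\in\{0,1\}^r$. Each player is either active or inactive. Let $N_p$ be the number of active players of block $p$, and let $Z_p$ be the sum of their labels divided by $N_p+B$. Then $Z\in[0,1]^d$. An inactive player gains zero, and an active player of group $(p,v)$ gains
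\[
\frac{CB}{N_p+B}+\langle v-Z_p,h_p(Z)\rangle .
\]
Gains are at most $C+1$ in absolute value. The total gain in block $p$ is
\begin{equation}\label{eq:block}
\frac{CBN_p}{N_p+B}+B\langle Z_p,h_p(Z)\rangle\le(C+1)B .
\end{equation}

For a mixed profile, let $w_i$ be the probability that $i$ is active, and let $G_i$ be its expected gain from being active. Let $\bar z=\E Z$. This point can be computed from the profile without evaluating $f$.

\begin{lemma}\label{lem:pop}
For every mixed profile of $\cP(r,M,B)$ there are labels $v_1,\dots,v_k$ such that, for any choice of a player $i_p$ from each group $(p,v_p)$,
\[
\frac1k\sum_pG_{i_p}\ge\|h(\bar z)\|^2-\eta .
\]
\end{lemma}

\begin{proof}
Let $v_p\in\{0,1\}^r$ maximize $\langle\cdot,h_p(\bar z)\rangle$ over $[0,1]^r$, and put $\Gamma_p(z)=\langle v_p-z_p,h_p(z)\rangle$. Comparing $v_p$ with $f_p(\bar z)$ gives $\Gamma_p(\bar z)\ge\|h_p(\bar z)\|^2$. Both factors of $\Gamma_p$ have norm at most one, so
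\begin{equation}\label{eq:lip}
|\Gamma_p(z)-\Gamma_p(z')|\le2\|z_p-z_p'\|+\|f_p(z)-f_p(z')\| .
\end{equation}

Let $t_p=\E[1/(N_p+B)]$. Activating an inactive player with label $v$ changes $Z_p$ by $(v-Z_p)/(N_p+B+1)$, and it leaves the other blocks unchanged. Forcing $i_p$ to be active therefore moves $Z_p$ by at most $1/(N_p+B)$, and $f_p(Z)$ by at most $K/(N_p+B)$. It also at most doubles $N_p+B$. Using~\eqref{eq:lip} and $B\ge1$, we get
\begin{equation}\label{eq:G}
G_{i_p}\ge(C/2-K-2)\,t_p+\E\,\Gamma_p(Z).
\end{equation}

Let $N_p^{-i}$ count the active players of block $p$ other than $i$. The Efron--Stein inequality, applied to each coordinate, gives
\[
\E\|Z_p-\bar z_p\|^2\le\sum_{i\text{ in block }p}w_i\,\E\frac1{(N_p^{-i}+1+B)^2}=\E\frac{N_p}{(N_p+B)^2}\le t_p .
\]
Put $t=\frac1k\sum_pt_p$. By~\eqref{eq:lip} and the Cauchy--Schwarz inequality,
\[
\frac1k\sum_p\E|\Gamma_p(Z)-\Gamma_p(\bar z)|\le(K+2)\sqrt t\le\eta+\frac{(K+2)^2}{4\eta}\,t .
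\]
Now average~\eqref{eq:G} over $p$. The terms in $t$ cancel by the choice of $C$.
\end{proof}

\begin{lemma}\label{lem:avg}
If $M\ge(C+1)B/\eta$, every mixed profile of $\cP(1,M,B)$ satisfies $\|h(\bar z)\|^2\le2\avgap+2\eta$.
\end{lemma}

\begin{proof}
There are $2dM$ players, and $\brgap_i=\max\{G_i,0\}-w_iG_i$. Apply Lemma~\ref{lem:pop} to $M$ disjoint choices of players, and bound $\sum_iw_iG_i$ by~\eqref{eq:block}. This gives
\[
\sum_i\brgap_i\ge dM\bigl(\|h(\bar z)\|^2-\eta\bigr)-(C+1)Bd\ge dM\bigl(\|h(\bar z)\|^2-2\eta\bigr). \qedhere
\]
\end{proof}

\paragraph{Padding}
Take $c_0\le\eta/(2C+4)$ and put $\theta=\alpha/\eta$. Suppose that we have $n_0\le n/2$ players with gains $|g_i|\le C+2$, where inactive players gain zero. Give them the payoffs $\frac12+\theta g_i$. Add $n-n_0$ further players, each of whom receives $\frac12-\theta\sum_ig_i/(n-n_0)$ regardless of its own action. All payoffs lie in $[0,1]$, and $\sw\equiv n/2$. If $x^\star$ is the profile in which everyone is inactive, then $V(x^\star,a)=\theta\sum_ig_i(a)$. In both constructions below, a payoff query can be answered with at most two evaluations of $f$.

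\begin{proof}[Proof of Theorem~\ref{thm:lower}(a)]
For a large constant $C_1$ and a small constant $c_1$, pad the game $\cP(1,M,B)$ with
\[
B=\max\{1,\lceil C_1\alpha n/L\rceil\},\qquad d=\lfloor c_1\min\{n,\kappa/\alpha\}/B\rfloor,\qquad M=\lfloor n/(4d)\rfloor .
\]
Then $d=\Omega(\min\{n,\kappa/\alpha,L/\alpha,L\kappa/(n\alpha^2)\})$, and $d$ is large if $c_0$ is small. The population has size $n_0=2dM\in[n/4,n/2]$. For small $c_1$ we have $M\ge(C+1)B/\eta$ and $\theta(C+1)Bd\le\kappa$. By~\eqref{eq:block}, the game is $\kappa$-Minty.

Next we bound the Lipschitz constant. When one player switches, a single coordinate of $Z$ moves by at most $1/B$. Every other gain thus changes by at most $(C+K+2)/B$, while the player's own gain changes by at most $C+1$. As $B\le n$, the payoff of every other player, including the added ones, changes by $O(\alpha/B)$. By~\cite[Lemma A.8]{AS23}, if unilateral switches change the other players' payoffs by at most $\epsilon$, then $F$ is $\epsilon nm$-Lipschitz. So $F$ is $L$-Lipschitz for large $C_1$.

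At an $(\alpha,c_0)$-weak Nash equilibrium, the gaps in the unscaled population game sum to at most $n\eta+c_0n(C+1)\le8\eta n_0$. Lemma~\ref{lem:avg} gives $\|h(\bar z)\|^2\le18\eta=\epsilon_0^2$, and Theorem~\ref{thm:brouwer} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(b)]
For a small constant $c_1$, put
\[
r=\lfloor\tfrac14\log_2n\rfloor,\qquad k=\lfloor c_1\min\{n^{1/4},\kappa/\alpha\}\rfloor,\qquad d=kr,\qquad N_0=(C+1)d/\eta\ge4 .
\]
We use two populations for the same map $f$.
\begin{itemize}[noitemsep]
\item The first plays $\cP(r,\lceil4N_0\rceil,1)$, and each of its active members also pays a fee $\eta$. Let $N$ be the number of its active members.
\item The second plays $\cP(1,\lceil(C+1)/\eta\rceil,1)$, with all gains multiplied by $\phi=\min\{1,N/N_0\}$.
\end{itemize}
The fees pay for the second population: by~\eqref{eq:block}, the total gain is at most
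\[
(C+1)k-\eta N+\phi(C+1)d\le(C+1)k .
\]
There are $O(k2^rd)=O(n^{3/4}\log n)$ players, which is at most $n/2$ for large $n$. For small $c_1$, the padded game is $\kappa$-Minty. At an $\alpha$-Nash equilibrium of it, all unscaled gaps are at most $\eta$.

Suppose that $\E\phi\ge1/2$. The factor $\phi$ is independent of the actions of the second population. So the gaps of that population in its own game are at most $2\eta$. By Lemma~\ref{lem:avg}, its mean point $\bar z$ satisfies $\|h(\bar z)\|^2\le6\eta$.

Suppose that $\E\phi<1/2$, so that $\Pr[N\ge N_0]<1/2$. If we had $\E N\ge2N_0\ge8$, Chebyshev's inequality would give $\Pr[N<N_0]\le4/\E N\le1/2$, a contradiction. Thus $\E N<2N_0$, and every group of the first population has a member $i$ with $w_i\le1/2$. The gap of this member is at least $(1-w_i)(G_i-\eta)$, so $G_i\le3\eta$. By Lemma~\ref{lem:pop}, the mean point of the first population satisfies $\|h(\bar z)\|^2\le4\eta$.

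The profile determines which case holds, so it yields a point with $\|h(\bar z)\|\le\epsilon_0$. By Theorem~\ref{thm:brouwer}, finding the profile takes $2^{\Omega(kr)}=n^{\Omega(k)}$ queries.
\end{proof}

\subsection{Proof of Corollary~\ref{cor:rates}}

Since $\opt\le n$, every game in the class is $\kappa_n$-Minty with $\kappa_n=(1+\bar\mu)n\epsilon_n$. If $\kappa_n\to0$, apply Theorem~\ref{thm:main}(c) with $\tau=1/n$. If $\kappa_n=o(\log n)$, apply Theorem~\ref{thm:weak} with $\alpha_n=((\kappa_n+1)/\log n)^{1/3}$, which tends to zero. The running time is polynomial, and the output is a $(\sqrt{\alpha_n},\sqrt{\alpha_n})$-weak Nash equilibrium.

Conversely, the games of Theorem~\ref{thm:lower} with $\kappa=n\epsilon_n/2$ are $(1-\epsilon_n,0)$-smooth, so they belong to the class. Let the target accuracy $\alpha_n>0$ tend to zero. If $n\epsilon_n$ is bounded away from zero along a subsequence, then part (b) of that theorem gives a lower bound of $n^{\omega(1)}$ along it. If $n\epsilon_n/\log n$ is bounded away from zero along a subsequence, then part (a) with $L=\infty$ gives $2^{\omega(\log n)}$. \qed

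\end{document}
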